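# On the Round Complexity of Distributed Symmetry Breaking in Hyperbolic Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the LOCAL complexity of maximal independent set (MIS) and maximal matching (MM) on hyperbolic random graphs (HRGs). Maus, Ruff, Simons and Skretas recently placed both problems between $\Omega(\log\log n/\log\log\log n)$ and $\tilde O(\log^{5/3}\log n)$ rounds.

- We close this gap with deterministic algorithms that take $O(\log\log n/\log\log\log n)$ rounds.
- The main step is a worst-case result. On every outerstring graph, however dense and with no representation given, both problems can be solved deterministically in $O(\log n/\log\log n)$ rounds.
- If the vertices of an HRG know their coordinates, then $O(\log\log\log n)$ rounds suffice for MIS. This answers a question of the same authors.

We start from the degree layering that Maus and Ruff used to colour HRGs. Where degrees no longer reveal the layers, we construct new layers by counting the paths that lead away from a vertex.

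## 1 Introduction

This paper concerns Linial's LOCAL model [Lin92]. The nodes of a graph carry unique $O(\log n)$-bit identifiers and exchange messages of any size in synchronous rounds. Along with colouring, the basic tasks in this model are to find a *maximal independent set* (MIS) and a *maximal matching* (MM).

With randomness, both take $O(\log n)$ rounds [Lub86, ABI86], and for MIS there is no truly sublogarithmic algorithm on general graphs [KS26]. The hard instances bear little resemblance to real networks. It is therefore natural to consider *hyperbolic random graphs* (HRGs) [KPK+10], which have power-law degrees and high clustering.

Maus and Ruff [MR26] showed that HRGs can be coloured with $\varepsilon\Delta$ colours in two rounds. They treat only colouring and name MIS as a direction for later work. Maus, Ruff, Simons and Skretas [MRSS26] took up MIS and MM. They proved a lower bound of $\Omega(\log\log n/\log\log\log n)$ rounds on HRGs and gave $\tilde O(\log^{5/3}\log n)$-round algorithms. We show that their lower bound is the truth.

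### 1.1 Our Contribution

An event holds *with extremely high probability* (w.e.h.p.) if its probability is $1-n^{-\omega(1)}$. The distribution $\mathcal G(n,\alpha,C)$ of HRGs is defined in Section 4.

**Theorem 1 (MIS and MM).** *Fix $\alpha\in(1/2,1)$ and $C\in\mathbb R$. There are deterministic LOCAL algorithms that, w.e.h.p. over $G\sim\mathcal G(n,\alpha,C)$ and for every assignment of identifiers, compute an MIS and a maximal matching of $G$ in $O(\log\log n/\log\log\log n)$ rounds.*

The nodes know $n$ but not their coordinates. Together with the lower bound of [MRSS26], which we quote and do not reprove, Theorem 1 shows that both problems have complexity $\Theta(\log\log n/\log\log\log n)$.

**Non-crossing graphs.** Call a graph *non-crossing* if its vertices can be placed at distinct points of a circle so that, whenever the chords of two edges cross, some edge joins an endpoint of one to an endpoint of the other. HRGs are non-crossing. So are outerstring graphs, with the strings ordered by their grounded ends. These include outerplanar, circle and chordal graphs.

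A graph has *volume bound* $M$ if every ball of radius $\rho\ge1$ has at most $\rho M$ vertices. Every $n$-vertex graph has volume bound $n$. The *weak diameter* of a vertex set is its diameter in the metric of the whole graph.

A *greedy algorithm of radius $s$* visits the vertices in an arbitrary order. Each vertex fixes its output from the inputs and earlier outputs within distance $s$ [GKM17]. MIS has a greedy algorithm of radius 1, and MM has one of radius 2.

**Theorem 2 (Decomposition).** *Let $G$ be a non-crossing graph with a known volume bound $M\ge16$. In $O(\log M/\log\log M+\log^*n)$ deterministic rounds, one can assign $O(\sqrt{\log M})$ colours to the vertices so that every connected monochromatic set has weak diameter at most $234$. Every greedy algorithm of constant radius can be executed within the same asymptotic time.*

The placement on the circle is not part of the input. For $M=n$ the running time is optimal for MIS, since deterministic algorithms need $\Omega(\log n/\log\log n)$ rounds already on trees [BBKO22].

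**Known coordinates.** It is shown in [MRSS26] that coordinates allow MM to be solved exponentially faster than the lower bound, and the authors ask whether that bound can also be overcome for MIS. It can.

**Theorem 3 (MIS with coordinates).** *If every vertex knows its polar coordinates and the radius of the disk, then w.e.h.p. an MIS of $G\sim\mathcal G(n,\alpha,C)$ can be computed deterministically in $O(\log\log\log n)$ rounds.*

### 1.2 Background on Algorithms for Hyperbolic Random Graphs

The colouring algorithms of [MR26] rest on the fact that a large degree tells a vertex which radial layer it lies in. High-degree vertices can thus be handled separately. Two structural facts drive their analysis: a vertex has few neighbours in higher layers, and high-degree vertices typically have many leaves. Lakis, Lengler and Pittet [LLP26] refined the layering to colour with $\frac43\chi$ colours.

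The algorithms of [MRSS26] first shatter the graph in constantly many rounds and then treat the remaining polylogarithmic components as general graphs, for which the deterministic bound is $\tilde O(\log^{5/3}n)$ [GG24]. Our gain comes from using the geometry in the second step as well. Containment of neighbourhoods, which we use in the first step, was exploited for vertex cover in [BFFK23].

### 1.3 Background on Symmetry Breaking in Structured Graphs

Barenboim and Elkin [BE10] compute an MIS in $O(\log n/\log\log n)$ rounds on graphs of bounded arboricity by repeatedly peeling off vertices of low degree. Theorem 2 extends this scheme to graphs with large cliques. Approximation problems on chordal graphs were treated by peeling in [KZ22].

For growth-bounded graphs, Schneider and Wattenhofer [SW08] give an $O(\log^*n)$-round MIS algorithm based on the bit trick of Cole and Vishkin [CV86]. Our Lemma 14 is a variant of their method whose running time is polynomial in the growth parameter. It also uses ideas from [AGLP89, KMNW05]. Excluding three well-separated paths between two connected sets, as in Lemma 9, is the kind of condition by which Fujiwara and Papasoglu [FP23] characterise graphs quasi-isometric to cacti.

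## 2 A Bird's Eye View on our Analysis

### 2.1 Removing high degrees

Following [MR26], we split the graph at a degree threshold, here a polylogarithmic one. Leaves are not available at every high-degree vertex, so we use a substitute. Every vertex $v$ above the threshold has a *helper* below it, whose closed neighbourhood is contained in that of $v$. For MIS, this lets us ignore $v$. For MM, the helper finds a partner for $v$. The remaining graph has a polylogarithmic volume bound.

### 2.2 Layers without degrees

Below the threshold, degrees need not reflect radii, because any configuration of probability $n^{-o(1)}$ can be expected somewhere in the graph. Peeling by degree fails because of large cliques. Peeling by the independence number of the neighbourhood fails on line graphs of trees, where that number is at most 2 everywhere.

We count directions instead. A *leg* of $v$ is a path that starts near $v$ and ends, at a fixed larger distance, next to a vertex that has not yet been peeled. A vertex survives a step if it has $2k$ legs with no edges between them. In a non-crossing graph, these legs lead into at least $k$ different parts of the graph. Each further step that a vertex survives therefore multiplies the volume it certifies by $k-1$, and peeling ends after $O(\log M/\log k)$ steps.

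### 2.3 From layers to colours

Treating the layers one after another would cost $k^{O(1)}$ rounds per layer, which is too slow. We use a dyadic rounding to regroup the vertices into classes. All classes can be processed in parallel, at the price of a factor $O(\log\log M)$ in the number of colours. Within a class no vertex has many legs. This makes the class behave like a graph of degree $k^{O(1)}$, and we take $k$ to be a small power of $\log M$.

## 3 Conclusion

On HRGs, MIS and MM have the same tight complexity, and deterministic algorithms attain it. Our algorithms use large messages, and we have made no effort to optimise their very large constants.

**Future directions.**

- Can the bound of Theorem 1 be reached in the CONGEST model?
- Can Theorem 3 be improved to $O(\log^*n)$ rounds?
- Does Theorem 2 extend to disk graphs or to all string graphs?

### Outline of the rest of the paper

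Section 4 fixes the model and notation, and Section 5 proves the properties of HRGs that we need. Section 6, which is independent of the random model, proves Theorem 2. Sections 7 and 8 prove Theorems 1 and 3.

## 4 Hyperbolic Random Graphs

**The model.** Let $R=2\ln n+C$. The vertices of $G\sim\mathcal G(n,\alpha,C)$ form a Poisson point process on the hyperbolic disk of radius $R$, with intensity
$$n\cdot\frac{\alpha\sinh(\alpha r)}{2\pi(\cosh(\alpha R)-1)}$$
at polar coordinates $(r,\varphi)$. Two vertices are adjacent if their hyperbolic distance $d_h$ is at most $R$. For points at angular distance $\theta\in[0,\pi]$,
$$\cosh d_h(u,v)=\cosh\big(r(u)-r(v)\big)+2\sinh r(u)\sinh r(v)\sin^2(\theta/2).\tag{1}$$
Throughout, $n$ is large, and hidden constants in statements about HRGs may depend on $\alpha$ and $C$.

**Weights and positions.** The *weight* of a point is $w(u)=e^{(R-r(u))/2}\ge1$. We rescale angles by $e^{R/2}$, so that every point has a *position* on a circle of length $\Theta(n)$. We write $\|u-v\|=\theta e^{R/2}$ for the distance between positions.

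By integrating the intensity, an arc of length $\ell$ contains in expectation $O(\ell w^{-2\alpha})$ vertices of weight at least $w$. For $w$ at most polylogarithmic, it contains in expectation $\Theta(\ell w^{-2\alpha})$ vertices of weight in $[w,\frac32w]$. The next lemma is standard (compare [GPP12]).

**Lemma 4 (Adjacency).** *Let $u,v$ be points of the disk.*

*(a) If $|r(u)-r(v)|\le R-1$ and $\|u-v\|\le w(u)w(v)$, then $d_h(u,v)\le R$.*

*(b) If $r(u),r(v)\ge1$ and $d_h(u,v)\le R$, then $\|u-v\|\le4w(u)w(v)$.*

*(c) The inequality $d_h(u,v)\le R$ is preserved when $v$ is rotated towards $u$ along the shorter arc, and when $v$ is moved straight towards the origin.*

*Proof.* In (a) we have $\theta^2\le e^{R-r(u)-r(v)}$. So (1) is at most $\cosh(R-1)+e^R/8\le\cosh R$.

For (b), use $\sinh r\ge0.43e^r$ for $r\ge1$ and $\sin(\theta/2)\ge\theta/\pi$. Then (1) gives $\theta^2\le14e^{R-r(u)-r(v)}$.

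The first part of (c) follows from (1). The second holds because the hyperbolic ball of radius $R$ around $u$ is convex and contains the origin. ∎

**Graph notation.** We write $\operatorname{dist}$ for graph distance, $B(v,\rho)$ for the ball of radius $\rho$, and $N[A]$ for the closed neighbourhood of $A$. A vertex set is *connected* if it induces a connected subgraph. Two sets *touch* if they intersect or are joined by an edge. Otherwise they are *apart*.

We use Linial's theorem [Lin92]: given a proper colouring with $T$ colours of a graph of maximum degree $\Delta$, a proper colouring with $O(\Delta^2)$ colours can be computed deterministically in $O(\log^*T)$ rounds.

## 5 Typical HRGs: Crossings & Helpers

### 5.1 Crossing Edges

**Lemma 5.** *Almost surely, an HRG and all its induced subgraphs are non-crossing.*

*Proof.* Place the vertices at their positions, which are almost surely distinct. Given two crossing edges, name them $ac$ and $bd$ so that $b$ lies on the shorter arc between $a$ and $c$, and $c$ lies on the shorter arc between $b$ and $d$.

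If $r(b)\le r(c)$, we can move $c$ onto $b$ by rotating it towards $a$ and then moving it towards the origin. By Lemma 4(c), $ab$ is an edge. If $r(c)<r(b)$, then $cd$ is an edge by symmetry. The property is clearly inherited by induced subgraphs. ∎

### 5.2 Helper Lemma

Put $\Lambda=\lceil\ln^2n\rceil$. We call an HRG *typical* if it is non-crossing and satisfies the following lemma.

**Lemma 6.** *The following hold w.e.h.p.*

1. *Every arc of length $\ell\ge\Lambda$ contains $\Omega(\ell)$ vertices of weight in $[2,3]$.*
2. *Every arc of length $\Lambda^9$ contains a vertex of weight in $[\Lambda^4,2\Lambda^4]$.*
3. *For every position $x$ and every $s\ge\Lambda$, only $O(s)$ vertices $z$ satisfy $r(z)<1$ or $\|x-z\|\le s\,w(z)$.*

*Proof.* For items 1 and 2, cut the circle into equal arcs of length about $\Lambda/3$ and $\Lambda^9/3$, respectively. The counts in these arcs are Poisson variables with means $\Theta(\Lambda)$ and $\Omega(\Lambda^{9-8\alpha})\subseteq\Omega(\Lambda)$. Each is at least half its mean except with probability $e^{-\Omega(\Lambda)}$, and there are $O(n)$ arcs.

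For item 3, the count is a Poisson variable with mean at most
$$O(ne^{-\alpha R})+\sum_{i\ge0}O\big(s2^i\cdot2^{-2\alpha i}\big)=O(s),$$
since $\alpha>1/2$. It exceeds a suitable constant times $s$ with probability at most $e^{-s}$. Take a union bound over integer positions $x$ and powers of two $s\ge\Lambda$. Other values of $x$ and $s$ are covered by rounding $x$ and increasing $s$ by a constant factor. ∎

Call a vertex *small* if its degree is at most $\Lambda^2$, *light* if its degree is at most $\Lambda^{11}$, and *heavy* if it is not light. Let $G_{\rm light}$ be the subgraph induced by the light vertices. A *helper* of a heavy vertex $v$ is a light vertex $y$ that satisfies $N[y]\subseteq N[v]$ and has at least $\Lambda^3$ small neighbours. All degrees and neighbourhoods here refer to $G$.

**Lemma 7 (Helper lemma).** *In a typical HRG:*

*(a) light vertices have weight $O(\Lambda^{11})$, and $G_{\rm light}$ has volume bound $\Lambda^{23}$;*

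*(b) every heavy vertex has a helper;*

*(c) for every light vertex $y$, fewer than $\Lambda^3$ heavy vertices are adjacent to a small neighbour of $y$.*

*Proof.* By Lemmas 4(a) and 6(1), a vertex of weight $w\ge\Lambda$ has $\Omega(w)$ neighbours of weight in $[2,3]$. By Lemmas 4(b) and 6(3), a vertex of weight $w$ and radius at least 1 has degree $O(w+\Lambda)$. Consequently:

- vertices of weight at most 3 are small;
- small vertices have weight $O(\Lambda^2)$;
- light vertices have weight $O(\Lambda^{11})$, and in particular radius at least 1;
- heavy vertices have weight $\Omega(\Lambda^{11})$.

(a) By Lemma 4(b), each edge of $G_{\rm light}$ spans an arc of length $O(\Lambda^{22})$. A ball of radius $\rho$ therefore lies in an arc of length $O(\rho\Lambda^{22})$. By Lemma 6(3), it has at most $\rho\Lambda^{23}$ vertices.

(b) Let $v$ be heavy. Lemma 6(2) provides a vertex $y$ of weight in $[\Lambda^4,2\Lambda^4]$ with $\|y-v\|\le\Lambda^9$. It is light and has $\Omega(\Lambda^4)$ small neighbours.

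Let $z\in N[y]$. If $r(z)<1$, then $r(z)+r(v)\le R$, so $z\in N[v]$. Otherwise Lemma 4(b) gives
$$\|z-v\|\le8\Lambda^4w(z)+\Lambda^9\le\Lambda^{10}w(z).$$
By Lemma 4(a), $z$ is within hyperbolic distance $R$ of the point with the position of $v$ and weight $\Lambda^{10}$. As $w(v)\ge\Lambda^{10}$, Lemma 4(c) gives $z\in N[v]$.

(c) Let a heavy vertex $z$ with $r(z)\ge1$ be adjacent to a small neighbour $u$ of $y$. Since $w(y)=O(w(z))$,
$$\|y-z\|\le4w(u)\big(w(y)+w(z)\big)=O(\Lambda^2)\,w(z).$$
By Lemma 6(3), there are $O(\Lambda^2)$ such vertices, even when those of radius below 1 are included. ∎

## 6 Analysis of Peeling by Legs (Proof of Theorem 2)

In this section $G$ is an arbitrary non-crossing graph with volume bound $M$.

### 6.1 Thetas and Gates

**Lemma 8.** *(a) If $a,b,c,d$ appear in this cyclic order, then every connected set containing $a,c$ touches every connected set containing $b,d$.*

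*(b) For every $s\ge0$, the power graph $G^{2s+1}$ is non-crossing.*

*Proof.* (a) Suppose the sets are disjoint. Draw an $a$–$c$ path in the first and a $b$–$d$ path in the second, using chords. The two curves must intersect, so two chords cross and the sets are joined by an edge.

(b) Two crossing edges of $G^{2s+1}$ correspond to paths of length at most $2s+1$ in $G$, which touch by (a). Every vertex of such a path is within distance $s$ of one of its ends. So an end of one path is within distance $2s+1$ of an end of the other. ∎

**Lemma 9 (No long theta).** *Let $A$ and $Q$ be connected sets with $\operatorname{dist}(A,Q)\ge4$. There are no three paths that are pairwise apart and each meet both $N[A]$ and $N[Q]$.*

*Proof.* Suppose that $P_1,P_2,P_3$ are such paths. Shorten each so that it meets $N[A]$ only in its first vertex and $N[Q]$ only in its last. Since $\operatorname{dist}(N[A],N[Q])\ge2$, each $P_i$ has an interior vertex $c_i$. Choose $x\in A$ and renumber so that $x,c_1,c_2,c_3$ appear in this cyclic order.

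Let $A'$ consist of $A$ and the part of $P_2$ up to and including $c_2$. Let $Q'$ consist of $Q$ and the parts of $P_1$ and $P_3$ from $c_1$ and $c_3$ onwards. These sets are connected and apart. But $x,c_2\in A'$ and $c_1,c_3\in Q'$, contradicting Lemma 8(a). ∎

Given a root $v$, the *depth* of a vertex is its distance from $v$.

**Lemma 10 (Gates).** *Fix a root $v$ and an integer $i\ge0$.*

*(a) Let $Q$ be a connected set whose vertices all have depth at least $i$. Then $Q$ has at most two vertices of depth $i$, called its* gates, *such that every depth-$i$ vertex of $Q$ is within distance 7 of a gate.*

*(b) A connected set whose depths all lie in $[i,i+22]$ has weak diameter at most $117$.*

*Proof.* (a) Take as gates a maximal set of depth-$i$ vertices of $Q$ with pairwise distances at least 8. Suppose there are three of them. Then $i\ge4$. From each of the three, follow a shortest path to $v$ and keep its vertices of depths $i-1$, $i-2$ and $i-3$. These short paths are pairwise apart, because otherwise two gates would be within distance $3+1+3$. This contradicts Lemma 9 with $A=B(v,i-4)$.

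(b) Let $Q$ be the component containing the given set in the subgraph induced by the vertices of depth at least $i$. A shortest path to $v$ from a vertex of the set reaches depth $i$ within 22 steps, without leaving $Q$. By (a), the set is covered by two balls of radius 29. It is connected, so its weak diameter is at most $58+1+58$. ∎

### 6.2 Peeling Produces Few Layers

Put $k=5+\lfloor(\log M)^{1/2000}\rfloor$. A *leg of $v$ towards a set $T$* is a path inside $B(v,22)$ that starts in $B(v,8)$ and ends in a vertex of $T$ at distance exactly 22 from $v$.

> **Peeling by legs.** Let $S_1=V$. For $j\ge1$, let $S_{j+1}$ consist of the vertices that have $2k$ legs towards $N[S_j]$ that are pairwise apart.

Each step takes $O(1)$ rounds. The rule is monotone in $S_j$ and $S_2\subseteq S_1$, so the sets are nested.

**Lemma 11 (Layer lemma).** *We have $S_{L+1}=\emptyset$ for $L=2+\lfloor2\log(23M)/\log(k-1)\rfloor\in O(\log M/\log\log M)$.*

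*Proof.* We show the following by induction on $j\ge1$.

> If $v\in S_{j+1}$, then at least $k$ components of $G-B(v,10)$ each contain at least $(k-1)^{j-1}$ vertices of $B(v,23j)$.

Let $v\in S_{j+1}$. By Lemma 9 with $A=B(v,7)$, at most two of the $2k$ legs of $v$ end in the same component of $G-B(v,10)$. So the legs end in at least $k$ components. This settles $j=1$.

For $j\ge2$, let $e$ be the end of a leg and choose $u\in S_j\cap N[e]$. Then $21\le\operatorname{dist}(u,v)\le23$. The connected set $B(v,10)$ is thus disjoint from $B(u,10)$ and lies in a single component of $G-B(u,10)$. Of the $k$ components that the induction hypothesis provides for $u$, at least $k-1$ avoid $B(v,10)$.

Together with $B(u,10)$, these components form a connected set that contains $e$ and avoids $B(v,10)$. This set has at least $(k-1)^{j-1}$ vertices in $B(u,23(j-1))\subseteq B(v,23j)$. It lies in the component of $G-B(v,10)$ containing $e$, which completes the induction.

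Hence $S_{j+1}\ne\emptyset$ implies $(k-1)^{j-1}\le23jM$. Since $k-1\ge4$, we have $j\le(k-1)^{(j-1)/2}$. Therefore $(k-1)^{(j-1)/2}\le23M$, and so $j<L$. ∎

### 6.3 From Layers to Thin Classes

The *layer* of $v$ is $f(v)=\max\{j:v\in S_j\}$. An edge may skip many layers. We handle this with a form of the Cole–Vishkin trick.

**Lemma 12 (Dyadic rounding).** *Suppose that every vertex $v$ holds a nonempty integer interval $I(v)\subseteq\{1,\dots,T\}$, and that $I(u)\cup I(v)$ is an integer interval for every edge $uv$. Let $m(v)$ be an element of $I(v)$ divisible by the highest power of two, and let $\nu(v)\in\{0,\dots,\lfloor\log_2T\rfloor\}$ be the exponent of that power. If $uv$ is an edge and $\nu(u)=\nu(v)$, then $m(u)=m(v)$.*

*Proof.* Otherwise $m(u)$ and $m(v)$ are distinct odd multiples of $2^{\nu(v)}$. A multiple of $2^{\nu(v)+1}$ lies between them, and hence in $I(u)$ or $I(v)$. This is a contradiction. ∎

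Apply the lemma to $I(v)=[f(v),\max_{u\in N[v]}f(u)]$. For an edge $uv$, both intervals contain $\max\{f(u),f(v)\}$, so the hypothesis holds. The *class* $X_m=\{v:m(v)=m\}$ satisfies
$$X_m\subseteq N[S_m]\setminus S_{m+1}.$$

Let $x\in X_m$. If a connected subset of $X_m$ meets $B(x,8)$ and has a vertex at distance at least 22 from $x$, then it contains a leg of $x$ towards $N[S_m]$. As $x\notin S_{m+1}$, we obtain:

> $(\ast)$ For every $x\in X_m$, any family of pairwise apart connected subsets of $X_m$, each meeting $B(x,8)$ and reaching distance at least 22 from $x$, has fewer than $2k$ members.

**Lemma 13 (Classes are thin).** *Let $Y\subseteq X_m$ be connected, let $v\in Y$, and suppose that $Y\subseteq B(v,\rho)$. Then $Y$ is the union of at most $(4k)^{\rho+2}$ connected sets of weak diameter at most $117$.*

*Proof.* Measure depths from $v$ in $G$. An *$i$-branch* is a component of the subgraph induced by the vertices of $Y$ of depth at least $i$. The only 0-branch is $Y$. Each $(i+1)$-branch lies in an $i$-branch, its *parent*. Because $Y$ is connected and contains $v$, it has a neighbour of depth $i$ in its parent.

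Call an $i$-branch *deep* if it has a vertex of depth at least $i+22$. The parent of a deep branch is deep. If $Y$ is not deep, its weak diameter is at most 42 and we are done. So assume that $Y$ is deep.

Let $Q$ be a deep $i$-branch. Its gates from Lemma 10(a) lie in $X_m$ and have depth $i$. We apply $(\ast)$ at the gates in two ways.

- *Children.* The deep children of $Q$ are pairwise apart. Each comes within distance 8 of a gate and has a vertex at distance at least 22 from that gate. So $Q$ has fewer than $4k$ deep children.
- *Pieces.* Consider the subgraph induced by the vertices of $Q$ of depth at most $i+22$. A *piece* of $Q$ is a component of this subgraph that contains a vertex of depth $i$. Since $Q$ is connected and deep, each piece also contains a vertex of depth $i+22$. The pieces are pairwise apart and each comes within distance 7 of a gate. So $Q$ has fewer than $4k$ pieces.

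By the first point there are at most $(4k)^i$ deep $i$-branches, and there are none for $i>\rho$. Hence there are at most $(4k)^{\rho+2}$ pieces in total. Each has weak diameter at most 117 by Lemma 10(b).

It remains to show that the pieces cover $Y$. Given $y\in Y$, choose $i$ maximal such that $y$ lies in a deep $i$-branch $Q$. If $y$ has depth $i$, it lies in a piece of $Q$. Otherwise it lies in a child of $Q$ that is not deep. This child is connected, has no depth above $i+22$, and is adjacent to a depth-$i$ vertex of $Q$. It is therefore contained in a piece of $Q$. ∎

Define a graph $H_m$ on $X_m$ by joining two vertices if some connected subset of $X_m$ of weak diameter at most 117 contains both. It contains $G[X_m]$. It can be constructed in $O(1)$ rounds, and one round on it can be simulated in $O(1)$ rounds on $G$.

The radius-3 ball of $v$ in $H_m$ lies in a connected subset of $X_m\cap B(v,351)$, namely the union of the sets that witness the edges of its paths from $v$. The sets given by Lemma 13 are cliques of $H_m$. Hence
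$$\text{every radius-3 ball of }H_m\text{ has independence number at most }K:=(4k)^{353}.\tag{2}$$

### 6.4 Clustering a Thin Class

**Lemma 14.** *Let $H$ be a graph in which every radius-3 ball has independence number at most $K$. Suppose that its vertices have labels in $\{1,\dots,T\}$, with $T\ge16$, that are distinct within distance 3. In $O\big(K\log\log T\cdot(K^2+\log^*T)\big)$ deterministic rounds, one can partition $H$ into stars and colour the stars with $O(K^2)$ colours so that adjacent stars have different colours.*

Here a *star* is a vertex together with some of its neighbours.

*Proof.* We first compute an MIS of $H$ in two steps.

**Step 1: Short names.** Initially every vertex is active and holds the empty string. After $i$ iterations, let $H^{(i)}$ be the graph on the active vertices that keeps the edges of $H$ between vertices with equal strings. We maintain the invariant that every radius-2 ball of $H^{(i)}$ has independence number at most $K-i$.

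In the next iteration, call a vertex a *minimum* if its label is the smallest in its closed neighbourhood in $H^{(i)}$. The minima and their neighbours in $H^{(i)}$ become inactive, and their current string becomes their *name*.

For every other active vertex $v$, let $a(v)$ and $c(v)$ be the smallest labels within distance 1 and 2 of $v$ in $H^{(i)}$, respectively. The vertex carrying $a(v)$ is not a minimum, so $c(v)<a(v)$. Put $I(v)=\{c(v)+1,\dots,a(v)\}$. If two such vertices $u,v$ are adjacent in $H^{(i)}$, then $c(u)\le a(v)$ and $c(v)\le a(u)$. Lemma 12 therefore applies, and $v$ appends the resulting exponent to its string.

To check the invariant, let $Y$ be a component of $H^{(i+1)}$. By Lemma 12, there is one number $m$ with $c(y)<m\le a(y)$ for all $y\in Y$. For $v\in Y$, let $z$ be a vertex with label $c(v)$ within distance 2 of $v$ in $H^{(i)}$. Its label is below $m$, so in $H^{(i)}$ it neither lies in $Y$ nor has a neighbour in $Y$. Adding $z$ to an independent set in the radius-2 ball of $v$ in $H^{(i+1)}$ thus gives a larger independent set in the radius-2 ball of $v$ in $H^{(i)}$. This proves the invariant.

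After $K$ iterations no vertex is active. We encode the names as bit strings of a common length $O(K\log\log T)$. For each name, the minima with that name form an MIS of the subgraph of $H$ induced by the vertices with that name.

**Step 2: Merging.** We drop the bits of the names one at a time, keeping an MIS for each set of vertices with a common name. Suppose that two sets $V_0,V_1$, with maximal independent sets $J_0,J_1$, are merged. Each vertex of $V_b$ joins a vertex of $J_b$ that dominates it, which partitions $V_0\cup V_1$ into stars.

The centres of adjacent stars are within distance 3. So their labels differ, and each star is adjacent to at most $2K$ others. We colour the stars with $O(K^2)$ colours by Linial's theorem. We then go through these colours, starting from the empty set and letting each star extend the independent set greedily. This gives an MIS of $H[V_0\cup V_1]$ in $O(K^2+\log^*T)$ rounds. All merges for one bit run in parallel.

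When no bits remain, we have an MIS of $H$. We form stars around it and colour them as in Step 2. ∎

### 6.5 Putting everything together: Proof of Theorem 2

The graph $G^{351}$ has maximum degree at most $351M$. By Linial's theorem, in $O(\log^*n)$ rounds we obtain labels from a range of size $T=O(M^2)$ that are distinct within distance 351. In particular, they are distinct within distance 3 in every $H_m$.

We compute the layers, the values $m(v)$ and $\nu(v)$, and the graphs $H_m$. By Lemma 11, this takes $O(\log M/\log\log M)$ rounds. By (2), we may then apply Lemma 14 to all $H_m$ in parallel. Since $K=O((\log M)^{0.18})$, this takes $O(\log M/\log\log M)$ rounds as well.

Give $v$ the pair consisting of $\nu(v)$ and the colour of its star. The number of pairs is $O(K^2\log L)\subseteq O(\sqrt{\log M})$. Two adjacent vertices with the same pair lie in the same class by Lemma 12. They are then adjacent in $H_m$, so they lie in the same star. Every connected monochromatic set is thus contained in a star and has weak diameter at most $2\cdot117=234$.

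Now consider a greedy algorithm of constant radius $s$. By Lemma 8(b), we can apply the decomposition to $G^{2s+1}$, which has volume bound $(2s+1)M$. The monochromatic components have constant weak diameter in $G$, and distinct components of one colour are more than $s$ apart. We go through the colours in order. Each component gathers its radius-$s$ neighbourhood and runs the greedy algorithm on its own vertices. This costs $O(1)$ rounds per colour and agrees with a sequential execution. ∎

## 7 Analysis of MIS and Maximal Matching (Proof of Theorem 1)

By Lemmas 5 and 6, we may assume that $G$ is typical. Each vertex knows from its degree whether it is small, light or heavy. By Lemmas 5 and 7(a), Theorem 2 applies to $G_{\rm light}$ with $M=\Lambda^{23}$. So every greedy algorithm of constant radius runs on $G_{\rm light}$ in $O(\log\log n/\log\log\log n)$ rounds.

**Maximal independent set.** Compute an MIS $J$ of $G_{\rm light}$. Let $v$ be heavy, and let $y$ be a helper of $v$, which exists by Lemma 7(b). Since $y$ is light, $J$ contains a vertex of $N[y]\subseteq N[v]$. Hence $J$ is an MIS of $G$.

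**Maximal matching.** In $O(1)$ rounds, every heavy vertex finds a helper and becomes its *client*. We then run the following greedy algorithm of radius 2 on $G_{\rm light}$. When a helper $y$ is visited, it matches each of its clients in turn to a small neighbour of $y$ that is still unmatched. That neighbour is adjacent to the client, because $N[y]$ is contained in the client's closed neighbourhood.

An unmatched small neighbour always exists. The helper has at least $\Lambda^3$ small neighbours, and those already taken are matched to distinct heavy vertices. By Lemma 7(c), fewer than $\Lambda^3$ are taken.

All heavy vertices are now matched. A second greedy algorithm on $G_{\rm light}$ adds a maximal matching among the unmatched light vertices. The result is a maximal matching of $G$. ∎

## 8 MIS with Known Coordinates (Proof of Theorem 3)

Let $G$ be typical. As in Section 7, it suffices to compute an MIS of $G_{\rm light}$, and we work in this graph. With coordinates, we can use the radial layers
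$$f(v)=1+\lfloor\log_2w(v)\rfloor$$
and skip the peeling. By Lemma 7(a), there are $O(\log\log n)$ layers. Apply Lemma 12 to $I(v)=[f(v),\max_{u\in N[v]}f(u)]$. A vertex $v$ with $m(v)=m$ has weight below $2^m$, and some $p(v)\in N[v]$ has weight at least $2^{m-1}$.

For each $m$, cut the circle into an even number of equal arcs, of length between $4^{m+1}$ and $2\cdot4^{m+1}$, and number them consecutively. Colour $v$ by $\nu(v)$ and the parity of its arc in the partition for $m(v)$. This takes $O(1)$ rounds and uses $O(\log\log\log n)$ colours.

Let $Y$ be a connected monochromatic set. By Lemma 12, its vertices share one value $m$. By Lemma 4(b), its edges span less than $4^{m+1}$, so $Y$ lies in a single arc. Let $x$ be a position in that arc. For $v\in Y$ and $p=p(v)$,
$$\|p-x\|\le4\cdot2^mw(p)+8\cdot4^m\le20\cdot2^mw(p).$$

By Lemma 4(a), the vertices $p(v)$ of weight at least $40\cdot2^m$ form a clique. The remaining ones lie in an arc of length $1600\cdot4^m$. Split it into 6400 arcs of length $4^{m-1}$. Within each of these, the vertices $p(v)$ form a clique, again by Lemma 4(a).

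So $Y$ is covered by the closed neighbourhoods of 6401 cliques, each of weak diameter at most 3. Being connected, $Y$ has constant weak diameter. Going through the colours, and letting each monochromatic component extend the independent set greedily, yields an MIS in $O(\log\log\log n)$ rounds. ∎

## References

- [ABI86] N. Alon, L. Babai, A. Itai. A fast and simple randomized parallel algorithm for the maximal independent set problem. *J. Algorithms*, 1986.
- [AGLP89] B. Awerbuch, A. Goldberg, M. Luby, S. Plotkin. Network decomposition and locality in distributed computation. FOCS 1989.
- [BBKO22] A. Balliu, S. Brandt, F. Kuhn, D. Olivetti. Distributed Δ-coloring plays hide-and-seek. STOC 2022.
- [BE10] L. Barenboim, M. Elkin. Sublogarithmic distributed MIS algorithm for sparse graphs using Nash-Williams decomposition. *Distributed Computing*, 2010.
- [BFFK23] T. Bläsius, P. Fischbeck, T. Friedrich, M. Katzmann. Solving vertex cover in polynomial time on hyperbolic random graphs. *Theory Comput. Syst.*, 2023.
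- [CV86] R. Cole, U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. *Information and Control*, 1986.
- [FP23] K. Fujiwara, P. Papasoglu. A coarse-geometry characterization of cacti. Preprint, 2023.
- [GG24] M. Ghaffari, C. Grunau. Near-optimal deterministic network decomposition and ruling set, and improved MIS. FOCS 2024.
- [GKM17] M. Ghaffari, F. Kuhn, Y. Maus. On the complexity of local distributed graph problems. STOC 2017.
- [GPP12] L. Gugelmann, K. Panagiotou, U. Peter. Random hyperbolic graphs: degree sequence and clustering. ICALP 2012.
- [KMNW05] F. Kuhn, T. Moscibroda, T. Nieberg, R. Wattenhofer. Fast deterministic distributed maximal independent set computation on growth-bounded graphs. DISC 2005.
- [KPK+10] D. Krioukov, F. Papadopoulos, M. Kitsak, A. Vahdat, M. Boguñá. Hyperbolic geometry of complex networks. *Phys. Rev. E*, 2010.
- [KS26] S. Khoury, A. Schild. No truly sublogarithmic-round algorithm for distributed MIS in the LOCAL model. arXiv:2610.18215.
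- [KZ22] C. Konrad, V. Zamaraev. Distributed minimum vertex coloring and maximum independent set in chordal graphs. *Theoret. Comput. Sci.*, 2022.
- [Lin92] N. Linial. Locality in distributed graph algorithms. *SIAM J. Comput.*, 1992.
- [LLP26] K. Lakis, J. Lengler, A. Pittet. Distributed colouring with 4/3 χ colours for hyperbolic random graphs. arXiv:2607.20360.
- [Lub86] M. Luby. A simple parallel algorithm for the maximal independent set problem. *SIAM J. Comput.*, 1986.
- [MR26] Y. Maus, J. Ruff. On distributed colouring of hyperbolic random graphs. SODA 2026; arXiv:2505.19109.
- [MRSS26] Y. Maus, J. Ruff, S. Simons, G. Skretas. Distributed symmetry breaking on hyperbolic random graphs. arXiv:2607.09170.
- [SW08] J. Schneider, R. Wattenhofer. A log-star distributed maximal independent set algorithm for growth-bounded graphs. PODC 2008.
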